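# A short proof of the near-soliton trichotomy for the 2D cubic Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the exit / blow-up / soliton trichotomy of Chen–Lan–Yuan and Bozgan–Ghoul–Masmoudi–Yang, and of blow-up at non-positive energy. The virial inequality, previously verified by computer, is proved by hand. The nonlinear analysis rests on one weighted $L^2$ identity and one scalar differential inequality.

## 1. Introduction

Consider
$$\partial_tu+\partial_1(\Delta u+u^3)=0,\qquad x\in\mathbb R^2. \tag{1.1}$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$. The energy is $E(u)=\frac12\|\nabla u\|^2-\frac14\int u^4$. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and put
$$\Lambda=1+y\cdot\nabla,\qquad L=-\Delta+1-3Q^2,$$
$$\mathcal T_{\alpha^*}=\Big\{u\in H^1:\inf_{\lambda>0,\,x_0\in\mathbb R^2}\big\|u-\lambda^{-1}Q((\cdot-x_0)/\lambda)\big\|<\alpha^*\Big\}.$$
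The blow-up exponent $\beta$ is defined by
$$F(y_2)=\int_{\mathbb R}\Lambda Q\,dy_1,\qquad 
\theta=\frac{2\int_{\mathbb R}(1+\xi^2)^{-1}|\widehat F|^2\,d\xi}{\int_{\mathbb R}|\widehat F|^2\,d\xi}\in(0,2),\qquad \beta=\frac1{3-\theta}.$$
Here $F=y_2\int\partial_2Q\,dy_1\not\equiv0$, and the Fourier transform is unitary.

**Theorem 1.** *Let $n$ be a positive integer with $(n-8)\theta>n$. There is $\alpha_0>0$ such that the following holds for $0<\alpha\le\alpha^*\le\alpha_0$. Let $u_0=Q+\varepsilon_0\in H^1$ satisfy*
$$\|\varepsilon_0\|<\alpha,\qquad \int_{x_1>0}x_1^n\varepsilon_0^2\le1,$$
*and let $u$ be the maximal solution of (1.1), defined on $[0,T)$. Exactly one of the following occurs.*

* **Exit.** *$u(t)\notin\mathcal T_{\alpha^*}$ for some $t\in(0,T)$.*
* **Blow-up.** *$u$ stays in $\mathcal T_{\alpha^*}$, $T<\infty$, and for some $\ell(u_0)>0$,*
$$\|\nabla u(t)\|=(\ell(u_0)+o(1))(T-t)^{-\beta}\quad\text{as }t\uparrow T.$$
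* **Soliton.** *$u$ stays in $\mathcal T_{\alpha^*}$ and $T=\infty$. There are $\lambda_\infty=1+O(\alpha^{1/3})$, $x_{2,\infty}\in\mathbb R$ and a $C^1$ path $x(t)$ such that, as $t\to\infty$,*
$$\lambda_\infty u(t,\lambda_\infty\cdot+x(t))\to Q\ \text{ in }H^1_{\rm loc},\qquad x_1(t)\sim t/\lambda_\infty^2,\qquad x_2(t)\to x_{2,\infty}.$$

**Theorem 2.** *Suppose in addition that $\alpha$ is small enough in terms of $\alpha^*$, that $E(u_0)\le0$, and that $\|u_0\|>\|Q\|$. Then Blow-up occurs.*

**The value of $\theta$.** In [BGMY], where $\theta$ is called $c$, Appendix D proves $\theta>1$ analytically, so admissible $n$ exist. Appendix E there certifies $1.6612<\theta<1.6618$, in agreement with the value $\theta\approx1.66$ computed in [CLY]. Hence every $n\ge21$ is admissible and $\beta\in(\frac57,\frac56)$. This evaluation of an explicit constant is the only computed fact we quote. The proofs below use only $(n-8)\theta>n$.

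With $n=100$, Theorems 1 and 2 contain the two main theorems of [CLY]. With $n=21$, they cover the data of [BGMY]. Both papers assume that $\varepsilon_0$ is small in $H^1$, whereas we need smallness only in $L^2$.

### Previous work

Martel, Merle and Raphaël [MMR] proved the trichotomy for the critical gKdV equation. For (1.1), Farah, Holmer, Roudenko and Yang [FHRY] proved blow-up in finite or infinite time for negative energy and mass near that of $Q$. Two proofs of the trichotomy are known, and both follow the weighted $H^1$ energy–virial scheme of [MMR].

* Chen, Lan and Yuan [CLY] use a virial estimate for the regularized adjoint variable $(1-\gamma\Delta)^{-1}L\varepsilon$. Its coercivity was checked numerically in [FHRY].
* Bozgan, Ghoul, Masmoudi and Yang [BGMY] use a direct virial estimate, certified by interval arithmetic. They also prove stability of the blow-up and describe the radiation, which we do not treat.

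Holmer and Roudenko [HR] reduced the adjoint virial inequality to a few numerical checks of signs and eigenvalues.

### What is new

1. The adjoint virial inequality has a short analytic proof (Lemma 3.1). To our knowledge, all earlier proofs use numerics.
2. It is applied only to Schwartz solutions of a linear equation, which then serve as test functions. The remainder is never regularized.
3. The bootstrap takes place in weighted $L^2$ and has a single assumption. It needs no localized energy, no second derivatives, and no cut-off in the profile.
4. A Łojasiewicz-type inequality makes all modulation errors integrable in time. This removes the refined modulation laws and the separate bootstraps for the three regimes.
5. The zero-energy case follows from a short low-frequency argument.

We borrow several ideas. The profile $P$, the ratio $b/\lambda^\theta$ and the use of a high moment come from [MMR], as adapted in [CLY, BGMY]. The adjoint virial identity comes from [M, FHRY], and its splitting (3.1) from [HR]. Exponential weights are used as in Pego–Weinstein [PW], and the weighted $L^2$ identity is Kato's [K]. Replacing a second virial estimate by linear decay is in the spirit of the virial–Kato method of Cuccagna and Maeda (see [CDM]). Our quadratic functional is the classical Lyapunov construction for a stable linear flow.

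## 2. Standard facts and the profile

We use the following classical facts.

**(F1)** Equation (1.1) is locally well posed in $H^1$ [LP]. Mass and energy are conserved. On compact time intervals, solutions are limits in $C_tH^1$ of smooth solutions. If $T<\infty$, then $\|\nabla u(t)\|\to\infty$ as $t\uparrow T$.

**(F2)** $Q$ is radially decreasing, and $Q$ and its derivatives are $O(e^{-|y|})$. Moreover
$$\mu:=\|Q\|^2=\|\nabla Q\|^2=\tfrac12\int Q^4,\qquad LQ=-2Q^3,\qquad L\Lambda Q=-2Q.$$
The functions $Q,\Lambda Q,\partial_1Q,\partial_2Q$ are mutually orthogonal. Let $\Pi$ be the orthogonal projection onto the complement of their span.

**(F3)** $\ker L=\operatorname{span}(\partial_1Q,\partial_2Q)$, and for $f\in H^1$,
$$(Lf,f)\ge0\ \text{ if }f\perp Q,\qquad (Lf,f)\gtrsim\|f\|_{H^1}^2\ \text{ if }f=\Pi f.$$
See [W, Kw], and [HR, §2] for this choice of orthogonality conditions.

Let $\mathcal P$ be the space of functions $\int_{y_1}^\infty f(y_1',y_2)\,dy_1'$ with $f$ Schwartz. It contains the Schwartz class and is stable under $\nabla$ and $\Lambda$. Its elements are bounded and decay rapidly in $|y_2|+\max(y_1,0)$.

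**Lemma 2.1.** *There is $P\in\mathcal P$ with $\partial_1LP=\Lambda Q$, $P\perp\nabla Q$, $(P,Q)>0$, and*
$$(P,\Lambda Q)+3(QP^2,\partial_1Q)=-\theta\,(P,Q). \tag{2.1}$$

*Proof.* Put $P_0=-\int_{y_1}^\infty(1-\Delta)^{-1}\Lambda Q$ and $\Gamma=(1-\Delta)P_0=-\int_{y_1}^\infty\Lambda Q$. Since $L\partial_jQ=0$,
$$(3Q^2P_0,\partial_jQ)=(\Gamma,\partial_jQ)=0.$$
The last equality uses $(\Lambda Q,Q)=0$ for $j=1$ and parity for $j=2$. So $LP_1=3Q^2P_0$ has a solution $P_1\in H^2$. It is Schwartz, by iterating $P_1=(1-\Delta)^{-1}[3Q^2(P_0+P_1)]$. Adjust $P_1$ by an element of $\ker L$ so that $P=P_0+P_1$ is orthogonal to $\nabla Q$. Then $LP=\Gamma$, and
$$(P,Q)=-\tfrac12(LP,\Lambda Q)=-\tfrac12(\Gamma,\partial_1\Gamma)=\tfrac14\int_{\mathbb R}F^2.$$
The limit of $P$ as $y_1\to-\infty$ is $P_-=-(1-\partial_2^2)^{-1}F$. Substituting $\Lambda Q=\partial_1LP$, the left side of (2.1) becomes
$$(P,\partial_1(1-\Delta)P)=-\tfrac12\|P_-\|_{H^1(\mathbb R)}^2=-\tfrac12\int_{\mathbb R}\frac{|\widehat F|^2}{1+\xi^2}.\qquad\blacksquare$$

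## 3. The virial inequality

Define
$$q(g)=(Lg,g)+2\|\partial_1g\|^2-6\int y_1Q\,\partial_1Q\,g^2+\frac4\mu\,(g,\partial_1(Q^3))\,(g,y_1Q). \tag{3.1}$$

**Lemma 3.1.** *If $g\in H^1$ and $g=\Pi g$, then $q(g)\ge\frac14(Lg,g)\gtrsim\|g\|_{H^1}^2$.*

*Proof.* The third term of (3.1) is nonnegative because $y_1\partial_1Q\le0$. We estimate the two factors in the last term.

*The factor $(g,y_1Q)$.* Since $Q$ is radial, $\Lambda\partial_1Q=y_1\Delta Q=y_1(Q-Q^3)$. Therefore
$$L(y_1Q)=-2y_1Q^3-2\partial_1Q,\qquad L(|y|^2\partial_1Q)=-4y_1(Q-Q^3).$$
So $f=-\frac12y_1Q-\frac14|y|^2\partial_1Q$ satisfies $Lf=y_1Q+\partial_1Q$.

Put $V=\int|y|^2Q^2$. From $\mu=-(Q,y\cdot\nabla Q)\le\sqrt{V\mu}$ we get $V\ge\mu$. Pair the identity $L(|y|^2Q)=-2|y|^2Q^3-4\Lambda Q$ with $\Lambda Q$. Since $(|y|^2Q^3,\Lambda Q)=0$, this gives $\|\Lambda Q\|^2=V/2$, and so $\|y\cdot\nabla Q\|^2=\mu+V/2$. By radial symmetry and integration by parts,
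$$(Lf,f)=-\tfrac12\Big(\tfrac V2-\tfrac\mu2\Big)-\tfrac14\Big(-V+\tfrac12\|y\cdot\nabla Q\|^2\Big)=\frac\mu8-\frac V{16}\le\frac\mu{16}.$$
Both $f$ and $g$ lie in $Q^\perp$, where $L\ge0$. The Cauchy–Schwarz inequality for $L$ gives
$$(g,y_1Q)^2=(g,Lf)^2\le\frac\mu{16}(Lg,g). \tag{3.2}$$

*The factor $(g,\partial_1(Q^3))$.* Put $I_k=\int Q^k$ and $h=Q^3-2Q$, so that $h\perp Q$. Testing the equation of $Q$ against $Q^5$ gives $5\int Q^4|\nabla Q|^2=I_8-I_6$. Hence $(LQ^3,Q^3)=-\frac65I_8-\frac45I_6$, and
$$0\le(Lh,h)=\tfrac{36}5I_6-\tfrac65I_8-16\mu.$$
Also $I_8\ge I_6^2/I_4=I_6^2/(2\mu)$. Thus $x=I_6/\mu$ satisfies $3x^2-36x+80\le0$, which forces $x<10$. So $\|h\|^2=I_6-4\mu\le6\mu$. As $g\perp\partial_1Q$,
$$(g,\partial_1(Q^3))^2=(\partial_1g,h)^2\le6\mu\|\partial_1g\|^2. \tag{3.3}$$

By (3.2) and (3.3), the last term of (3.1) has modulus at most
$$\sqrt6\,\|\partial_1g\|\,(Lg,g)^{1/2}\le2\|\partial_1g\|^2+\tfrac34(Lg,g).\qquad\blacksquare$$

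## 4. Decay of the adjoint linear flow

Consider
$$\partial_\tau g=-L\partial_1g+\tfrac2\mu(g,\partial_1(Q^3))\,Q=:\partial_1(\Delta-1)g+Bg. \tag{4.1}$$
For $0<a\le\frac1{10}$ and $k\in\mathbb R$, let $X^k=e^{ay_1}H^k$ and $Z^k=e^{-\langle y\rangle/2}H^k$, with norms $\|e^{-ay_1}g\|_{H^k}$ and $\|e^{\langle y\rangle/2}g\|_{H^k}$. The operator $B$ is bounded from $X^k$ to $Z^{k-1}$. The latter space embeds continuously in $X^{k-1}$ and compactly in $X^{k-2}$.

Let $U(\tau)=e^{\tau\partial_1(\Delta-1)}$, which is unitary on $H^k$. The conjugate $e^{-ay_1}U(\tau)e^{ay_1}$ is a Fourier multiplier of modulus $e^{-a\tau(3\xi_1^2+\xi_2^2+1-a^2)}$. Hence, for $\tau>0$ and $j\ge0$,
$$\|U(\tau)\|_{X^k\to X^k}\le e^{-a\tau/2},\qquad \|U(\tau)\|_{X^k\to X^{k+j}}\lesssim\tau^{-j/2}e^{-a\tau/2}. \tag{4.2}$$
So $U(\tau)B$ is compact on $X^k$, has norm $O(\tau^{-1/2})$, and is norm continuous in $\tau>0$. Duhamel's formula
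$$g(\tau)=U(\tau)g_0+\int_0^\tau U(\tau-\tau')Bg(\tau')\,d\tau' \tag{4.3}$$
therefore defines a semigroup $S(\tau)$ on every $X^k$, and $S(1)-U(1)$ is compact.

Let $g_0\in\Pi C_c^\infty$ and $g(\tau)=S(\tau)g_0$. Then $Bg$ is continuous with values in every $Z^k$, so by (4.3) $g$ is a $C^1$ curve of Schwartz functions. From (4.1), $(g,Q)$ and $(g,\nabla Q)$ are constant, and $\partial_\tau(g,\Lambda Q)=-2(g,\partial_1Q)=0$. Thus $g=\Pi g$ for all $\tau$.

**Lemma 4.1.** *If $a$ is small enough, then for every $g_0\in\Pi C_c^\infty$ and every $k$, the norm $\|g(\tau)\|_{X^k}$ decays exponentially.*

*Proof.* Put $A(\tau)=\int_0^\tau\|g\|_{X^1}^2$. We first show that $A$ is bounded.

*Step 1: the virial identity.* For $\chi=(1-e^{-2ay_1})/(2a)$,
$$\partial_\tau\!\int\chi g^2=\int\chi'\big(3(\partial_1g)^2+(\partial_2g)^2+g^2\big)-\int\big(\chi'''+3\partial_1(\chi Q^2)\big)g^2+\tfrac4\mu(g,\partial_1(Q^3))(g,\chi Q).$$
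Write $g=e^{ay_1}h$. Since $\chi'=e^{-2ay_1}$ and $|\chi-y_1|+|e^{ay_1}-1|\lesssim ae^{|y|/4}$, the right side equals $q(h)+O(a)\|h\|_{H^1}^2$. Likewise $g=\Pi g$ gives $\|h-\Pi h\|_{H^1}\lesssim a\|h\|$. By Lemma 3.1 we can fix $a$ so small that the right side is $\gtrsim\|g\|_{X^1}^2$.

In the rest of this proof, constants may depend on $a$ and $g_0$. Since $\chi\le1/(2a)$, integration gives
$$A(\tau)\lesssim1+\|g(\tau)\|^2.$$

*Step 2: the $H^1$ norm.* One integration by parts gives $\partial_\tau\|g\|_{H^1}^2=2(Bg,g)_{H^1}\lesssim\|g\|_{X^1}^2$. Thus
$$\|g(\tau)\|_{H^1}^2\lesssim1+A(\tau).$$

*Step 3: a conservation law.* By (F3) and the Lax–Milgram lemma, there is a unique $f=\Pi f\in H^1$ with $\Pi Lf=g$. Since $Lf\perp\nabla Q,\Lambda Q$, we have $Lf=g+c(\tau)Q$. Hence
$$\partial_\tau(Lf,f)=2(\partial_\tau g,f)=-2(\partial_1g,g+cQ)=0.$$
So $f$ is bounded in $H^1$, and $\|g\|^2=(Lf,g)\lesssim\|g\|_{H^1}$.

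Together, the three steps give $A\lesssim1+\sqrt A$, so $A$ is bounded. In particular $\|g(j)\|_{X^0}^2\lesssim\int_{j-1}^j\|g\|_{X^0}^2\to0$ as $j\to\infty$.

*Step 4: exponential decay.* On the complexification of $X^0$, the operator $S_1=S(1)\Pi$ is a compact perturbation of $U(1)$, which has norm less than $1$. Suppose $S_1$ has a spectral value $z$ with $|z|\ge1$. The Fredholm alternative gives a continuous functional $\Phi\ne0$ with $\Phi S_1=z\Phi$. For $\phi\in C_c^\infty$,
$$|\Phi(\phi)|\le|\Phi(S_1^j\phi)|=|\Phi(S(j)\Pi\phi)|\to0.$$
By density $\Phi=0$, a contradiction. So $S_1$ has spectral radius less than $1$, which proves the case $k=0$. Finally, (4.3) and (4.2) with $j=\frac32$ pass from $k$ to $k+\frac12$. $\blacksquare$

We now fix the weights. Note that $n>16$, because $\theta<2$. For $k\in\{5,n\}$ put
$$\varphi_k(y_1)=\big(\log(1+e^{\gamma y_1})\big)^k,\qquad\gamma=a/n,\qquad\omega=\varphi_5'.$$
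For $y_1\le0$ we have $\varphi_k\approx\varphi_k'\approx e^{k\gamma y_1}$. For $y_1\ge0$ we have $\varphi_k\approx\langle y_1\rangle^k$ and $\varphi_k'\approx\langle y_1\rangle^{k-1}$. Direct differentiation gives
$$|\varphi_k''|\lesssim\varphi_k',\qquad|\varphi_k'''|\le(k\gamma)^2\varphi_k'\le\tfrac14\varphi_k',\qquad|n\varphi_n-y_1\varphi_n'|\lesssim\omega. \tag{4.4}$$
Define
$$\|g\|_*^2=\sum_{|j|\le3}\int\langle y\rangle^2|\partial^jg|^2\,\omega^{-1}.$$

**Corollary 4.2.** *For $g_0\in\Pi C_c^\infty$, we have $\|S(\tau)g_0\|_*\le C(g_0)\langle\tau\rangle^{-1}$.*

*Proof.* The commutator $[y_j,U(\tau)]$ is $\tau U(\tau)$ times a second-order operator with constant coefficients. Hence
$$\|\langle y\rangle U(\tau)f\|_{H^3}+e^{a\tau/2}\|\langle y\rangle U(\tau)f\|_{X^3}\lesssim\langle\tau\rangle\|f\|_{Z^5}.$$
Treating $y_1\ge\tau/4$ and $y_1\le\tau/4$ separately gives $\omega^{-1/2}\lesssim\langle\tau\rangle^{-2}+e^{a\tau/4}e^{-ay_1}$. So $\|U(\tau)f\|_*\lesssim\langle\tau\rangle^{-1}\|f\|_{Z^5}$. Insert this in (4.3), where $\|Bg\|_{Z^5}\lesssim\|g\|_{X^6}$ decays exponentially. $\blacksquare$

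## 5. The Lyapunov inequality

### 5.1. Decomposition

Let $[0,t^*)$ be the maximal interval on which $u(t)\in\mathcal T_{\alpha^*}$. The implicit function theorem gives $C^1$ parameters $\lambda(t)>0$ and $x(t)\in\mathbb R^2$ such that $w=\lambda u(t,\lambda\cdot+x(t))-Q$ satisfies
$$w\perp\nabla Q,\qquad w\perp\Lambda Q-\frac{(P,\Lambda Q)}{(P,Q)}Q,\qquad\|w\|\lesssim\alpha^*.$$
Indeed, the Jacobian at $Q$ is diagonal, with entries $\|\partial_jQ\|^2$ and $\|\Lambda Q\|^2$. At $t=0$ we have $\|w\|+|\lambda-1|+|x|\lesssim\alpha$. Put
$$b=\frac{(w,Q)}{(P,Q)},\qquad\varepsilon=w-bP.$$
Then $|b|\lesssim\alpha^*$ and $\varepsilon\perp Q,\Lambda Q,\nabla Q$. The function $\varepsilon$ need not lie in $L^2$. This is harmless because our weights decay on the left.

Let $s=\int_0^t\lambda^{-3}\in[0,s^*)$, and set
$$\nu=\lambda_s/\lambda,\qquad m=\nu+b,\qquad p=x_s/\lambda-(1,0).$$
Since $\partial_1LP=\Lambda Q$, equation (1.1) becomes
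$$\varepsilon_s=\partial_1L\varepsilon+m\Lambda Q+p\cdot\nabla Q+R, \tag{5.1}$$
where
$$R=R_0-b_sP,\qquad R_0=\nu\Lambda w+p\cdot\nabla w-\partial_1(3Qw^2+w^3).$$
We measure $\varepsilon$ by
$$N_k=\int\varepsilon^2\varphi_k,\qquad D_k=\int(|\nabla\varepsilon|^2+\varepsilon^2)\varphi_k',\qquad W_j=\int\varepsilon^2\langle y_1\rangle^j\omega,$$
and we put
$$D=D_5,\qquad\sigma=(D+b^4)^{1/2},\qquad\|\varepsilon\|_c=\|\varepsilon\sqrt\omega/\langle y\rangle\|\le\sigma.$$
The hypotheses give $N_n(0)\lesssim1$. Since $n>16$, Cauchy–Schwarz then gives $W_4(0)\lesssim\alpha$.

*Regularity.* By (F1), Kato's identity
$$\frac d{dt}\int u^2\psi=\int\big(\tfrac32u^4-3(\partial_1u)^2-(\partial_2u)^2\big)\psi'+\int u^2\psi'''$$
holds for the bounded weights $\psi=\varphi_n/(1+\eta\varphi_n)$, $\eta>0$. Use $\int u^4\psi'\lesssim\|u\|_{H^1}^2\|u\sqrt{\psi'}\|\,\|u\sqrt{\psi'}\|_{H^1}$ and Gronwall's lemma, and let $\eta\to0$. On compact time intervals, $\int u^2\varphi_n$ is then bounded and $\int(|\nabla u|^2+u^4)\varphi_n'$ is integrable. The same truncation justifies the computation in Lemma 5.2. In particular, $N_k$ is absolutely continuous and $W_4$ is continuous. Differential inequalities below hold almost everywhere.

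*The bootstrap assumption.* A small constant $\delta$ will be fixed in Proposition 5.3. Afterwards $\alpha_0$ is taken small in terms of $\delta$, so that in particular $\|w\|+|b|\le\delta$. Implicit constants do not depend on $\delta,\alpha,\alpha^*$. In the rest of this section we work on an interval $[0,s_1]$ on which
$$W_4\le\delta^4. \tag{B}$$

On every unit square $J$ we have $\|\varepsilon\|_{L^2(J)}\lesssim\delta$, and the values of $\varphi_k'$ are uniformly comparable. The Gagliardo–Nirenberg inequalities on $J$ read
$$\int_J|\varepsilon|^3\lesssim\|\varepsilon\|_{L^2(J)}^2\|\varepsilon\|_{H^1(J)},\qquad\int_J\varepsilon^4\lesssim\|\varepsilon\|_{L^2(J)}^2\|\varepsilon\|_{H^1(J)}^2.$$
Summing over a tiling, and using $H^2(J)\subset L^\infty(J)$ for $\partial_1g$, we obtain
$$\int(|\varepsilon|^3+\varepsilon^4)\varphi_k'\lesssim\delta D_k,\qquad\int(\varepsilon^2+|\varepsilon|^3)|\partial_1g|\lesssim\delta\sqrt D\,\|g\|_*. \tag{5.2}$$

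### 5.2. Modulation and the weighted mass

**Lemma 5.1.** *For Schwartz $g$ with $\|g\|_*<\infty$,*
$$|m|+|p|+|b_s|\lesssim\sigma,\qquad|(R,g)|\lesssim(b^2+\delta\sigma)\|g\|_*. \tag{5.3}$$
*Moreover,*
$$|b_s+\theta b^2|\lesssim|b|\sigma+\sigma^2, \tag{5.4}$$
$$W_1\le\delta\sigma^{3/2},\qquad(|\nu|+|p|)W_1\lesssim\delta\sigma^2. \tag{5.5}$$

*Proof.* Move the derivatives in $R_0$ onto $g$. By (5.2) and $\sqrt{W_0}\le\min(\delta,\sigma)$,
$$|(R_0,g)|\lesssim\big[(|\nu|+|p|)(|b|+\sqrt{W_0})+b^2+\delta\sigma\big]\|g\|_*\lesssim\big[b^2+\delta(\sigma+|m|+|p|)\big]\|g\|_*.$$
Pairing (5.1) with $Q$ gives $(P,Q)b_s=(R_0,Q)$. So $|b_s|$ is controlled by the last bracket, and $R$ obeys the same estimate as $R_0$. Pairing (5.1) with $\Lambda Q$ and $\nabla Q$ gives $|m|+|p|\lesssim\sigma+\delta(|m|+|p|)$. This proves (5.3).

Since $w\perp\nabla Q$ and $(w,\Lambda Q)=b(P,\Lambda Q)$,
$$(R_0,Q)=(b-m)b\,(P,\Lambda Q)+(3Qw^2+w^3,\partial_1Q).$$
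By (5.2) and (5.3), this equals $b^2[(P,\Lambda Q)+3(QP^2,\partial_1Q)]+O(|b|\sigma+\sigma^2)$. Now (2.1) gives (5.4).

Hölder's inequality gives $W_1\le W_0^{3/4}W_4^{1/4}\le\delta\sigma^{3/2}$ and $W_1\le W_0^{1/2}W_4^{1/2}\le\delta\sigma$. Since $|\nu|+|p|\lesssim\sigma^{1/2}+\sigma$, (5.5) follows. $\blacksquare$

**Lemma 5.2.** *For $k\in\{5,n\}$,*
$$(N_k)_s+\int(\nu y_1+p_1)\varphi_k'\varepsilon^2+\tfrac12D_k\le C_1\sigma\|\varepsilon\|_c. \tag{5.6}$$

*Proof.* With $Q_b=Q+bP$, rewrite (5.1) as
$$\varepsilon_s=\partial_1\big(-\Delta\varepsilon+\varepsilon-3Q_b^2\varepsilon-3Q_b\varepsilon^2-\varepsilon^3\big)+\nu\Lambda\varepsilon+p\cdot\nabla\varepsilon+\Psi,$$
$$\Psi=m\Lambda Q+p\cdot\nabla Q-b_sP+b(\nu\Lambda P+p\cdot\nabla P)-\partial_1(3b^2QP^2+b^3P^3).$$
Multiply by $2\varepsilon\varphi$, where $\varphi=\varphi_k$, and integrate:
$$\begin{aligned}(N_k)_s+\int(\nu y_1+p_1)\varphi'\varepsilon^2={}&-\int\big(3(\partial_1\varepsilon)^2+(\partial_2\varepsilon)^2+\varepsilon^2\big)\varphi'+\int\varepsilon^2\varphi'''+2(\Psi,\varepsilon\varphi)\\&+\int\big(3Q_b^2\varepsilon^2+4Q_b\varepsilon^3+\tfrac32\varepsilon^4\big)\varphi'-\int(6Q_b\varepsilon^2+2\varepsilon^3)\,\partial_1Q_b\,\varphi.\end{aligned}$$
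By (4.4), the first two terms sum to at most $-\frac34D_k$. By (5.3), $\Psi$ is a combination of fixed elements of $\mathcal P$ with coefficients $O(\sigma)$. Since $\varphi+\varphi'\lesssim\langle y_1\rangle^k\omega$, this gives $|(\Psi,\varepsilon\varphi)|\lesssim\sigma\|\varepsilon\|_c$.

Next, $|Q_b|\lesssim Q+\delta$. Because $\partial_1Q_b$ is Schwartz,
$$Q^2\varphi'+|\partial_1Q_b|\varphi\lesssim\min(\varphi',\omega\langle y\rangle^{-2}).$$
By (5.2), the second line is therefore $O(\delta D_k+\|\varepsilon\|_c^2)$. Take $\delta$ small. $\blacksquare$

For $k=n$, estimates (5.6), (4.4) and (5.5) give
$$(\lambda^nN_n)_s\lesssim\sigma\lambda^nN_n+\sigma^2\lambda^n. \tag{5.7}$$

### 5.3. The functional

We cancel the right side of (5.6) with finitely many solutions of (4.1).

We have $\|\varepsilon\sqrt\omega\|_{H^1}^2\lesssim D$, and multiplication by $\langle y\rangle^{-1}$ is compact from $H^1$ to $L^2$. Expand $\varepsilon\sqrt\omega/\langle y\rangle$ in an orthonormal basis of $L^2$ made of $C_c^\infty$ functions. By compactness, the tail of Parseval's sum beyond a fixed large index is at most an arbitrarily small multiple of $D$. Hence there are finitely many fixed functions $g_j^0\in C_c^\infty$ such that
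$$C_1\sigma\|\varepsilon\|_c\le\tfrac14\sigma^2+\sum_j(\varepsilon,g_j^0)^2. \tag{5.8}$$
Put $g_j(\tau)=S(\tau)\Pi g_j^0$. The orthogonality conditions on $\varepsilon$ give $(\varepsilon,g_j(0))=(\varepsilon,g_j^0)$. Define
$$H=N_5+\sum_j\int_0^\infty(\varepsilon,g_j(\tau))^2\,d\tau,\qquad G=H+Kb^3,\qquad\kappa=\frac{3n}{n-8}.$$
The hypothesis on $n$ says exactly that $\kappa<3\theta$. Also $\kappa>3>\theta$. Since $|(\varepsilon,g)|\le\sqrt{W_0}\,\|g\|_*$, Corollary 4.2 gives
$$W_0\lesssim N_5\le H\lesssim W_1.$$

**Proposition 5.3.** *There are constants $K,\delta>0$ such that, under (B),*
$$G_s+\kappa|\nu||G|\le-\tfrac1{10}\sigma^2,\qquad|G|\lesssim\min(1,\sigma^{3/2}). \tag{5.9}$$

*Proof.* Let $g=g_j(\tau)$. Since $g\perp\Lambda Q,\nabla Q$ and $\varepsilon\perp Q$, equations (5.1) and (4.1) give
$$\partial_s(\varepsilon,g)=\partial_\tau(\varepsilon,g)+(R,g).$$
Multiply by $2(\varepsilon,g)$ and integrate in $\tau$. By Corollary 4.2 and (5.3),
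$$\frac d{ds}\int_0^\infty(\varepsilon,g_j)^2d\tau=-(\varepsilon,g_j^0)^2+O\big(\sqrt D\,(b^2+\delta\sigma)\big).$$
Add (5.6) with $k=5$, and use (5.5), (5.8) and Young's inequality. We get
$$H_s\le-\tfrac18D+C_2b^4+O(\delta\sigma^2).$$
By (5.4), $(b^3)_s=-3\theta b^4+O(\delta\sigma^2)$. Choose $K=(C_2+1)/(3\theta-\kappa)$. By (5.3) and (5.5),
$$|\nu||G|\le|\nu|H+K|\nu||b|^3\le Kb^4+O(\delta\sigma^2).$$
Adding these estimates gives $G_s+\kappa|\nu||G|\le-\frac18D-b^4+O(\delta\sigma^2)$. Now fix $\delta$ small. The bound on $|G|$ follows from $|G|\lesssim W_1+|b|^3$, (B) and (5.5). $\blacksquare$

## 6. Proof of Theorem 1

### Step 1: the errors are integrable

Assume (B) on $[0,s_1]$. By (5.9),
$$(G/\lambda^j)_s\le-\tfrac1{10}\sigma^2/\lambda^j\qquad\text{for }j\in\{0,\theta,\kappa\}. \tag{6.1}$$
In particular, $G$ is nonincreasing, $G\le G(0)\lesssim\alpha$, and $\int_0^{s_1}\sigma^2\lesssim1$.

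Estimate (5.9) also gives $\sigma|G|^{2/3}\lesssim\sigma^2\lesssim-G_s$. On the set $\{G=0\}$ we have $G_s=0$, hence $\sigma=0$, almost everywhere. Elsewhere we divide by $|G|^{2/3}$ and integrate. With real cube roots,
$$\int_0^s\sigma\lesssim G(0)^{1/3}-G(s)^{1/3}\lesssim1. \tag{6.2}$$

By (5.3) and (5.4), we can write $b_s=(\theta\nu+r)b+O(\sigma^2)$ with $|r|\lesssim\sigma$. Put $\rho=\lambda^\theta\exp\int_0^sr$. Then $\rho\approx\lambda^\theta$ by (6.2), and (6.1) gives
$$|(b/\rho)_s|\lesssim\sigma^2/\lambda^\theta\lesssim-(G/\lambda^\theta)_s. \tag{6.3}$$

### Step 2: (B) holds on all of $[0,s^*)$

Fix $s\le s_1$. Let $s_0$ maximize $\lambda$ on $[0,s]$, and put $\zeta=\lambda(s)/\lambda(s_0)\le1$. Integrate (6.3) over $[s_0,s]$, using $G(s_0)\lesssim\alpha$ and $-G(s)\le K|b(s)|^3$. This gives $|b(s)|\lesssim\alpha^*\zeta^\theta+|b(s)|^3$, and so $|b(s)|\lesssim\alpha^*\zeta^\theta$. By (6.1) with $j=\kappa$, and since $3\theta>\kappa$,
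$$N_5(s)\le G(s)+K|b(s)|^3\lesssim\alpha^*\zeta^\kappa.$$
By (5.7), Step 1 and Gronwall's lemma, $N_n(s)\lesssim\zeta^{-n}$.

The region $y_1<0$ contributes $O(\|w\|^2+b^2)$ to $W_4$. On $y_1>0$ the weight of $W_4$ is comparable to $\langle y_1\rangle^8$. By Hölder's inequality,
$$W_4\lesssim(\alpha^*)^2+N_5^{\frac{n-8}{n-5}}N_n^{\frac3{n-5}}\lesssim(\alpha^*)^{\frac{n-8}{n-5}}.$$
The powers of $\zeta$ cancel because $\kappa(n-8)=3n$. For small $\alpha_0$, we conclude that $W_4\le\delta^4/2$. Since $W_4(0)\lesssim\alpha$, continuity shows that (B) and all its consequences hold on $[0,s^*)$.

We also record conservation of energy:
$$2\lambda^2E(u_0)=\|\nabla w\|^2-2(w,Q)-\int\big(3Q^2w^2+2Qw^3+\tfrac12w^4\big). \tag{6.4}$$
Since $2Q|w|^3\le Q^2w^2+w^4$ and $\int w^4\lesssim\|w\|^2\|\nabla w\|^2$, it implies
$$\tfrac12\|\nabla w\|^2\le2\lambda^2E(u_0)+C(|b|+W_0). \tag{6.5}$$

### Step 3: the alternative

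Assume from now on that Exit does not occur, so that $t^*=T$. Suppose $s^*<\infty$. Then $\nu$ is integrable, so $\lambda$ is bounded above and below, and $T<\infty$. By (6.5), $\|\nabla u\|$ is bounded, which contradicts (F1). Hence $s^*=\infty$.

Since $\sigma\in L^1(0,\infty)$, (5.9) gives $\liminf_{s\to\infty}|G|=0$. So $G$ decreases to $0$, and (6.2) improves to
$$\int_0^\infty\sigma\lesssim\alpha^{1/3}. \tag{6.6}$$
From $b^2+|b_s|\lesssim\sigma$ we get $b\to0$. Hence $H\to0$ and $W_0\to0$.

Because $G\ge0$, (6.3) shows that $b/\rho$ has a limit $\ell_0$, and that
$$|b-\ell_0\rho|\lesssim G\lesssim\sigma. \tag{6.7}$$
Consequently $\rho_s/\rho=\theta\nu+r=-\theta\ell_0\rho+r_1$ with $|r_1|\lesssim\sigma$. The factor $\Theta=\exp\int_0^sr_1$ has a positive limit, and $(\Theta/\rho)_s=\theta\ell_0\Theta$. Therefore
$$\lim_{s\to\infty}\frac1{s\rho(s)}=\theta\ell_0.$$
In particular $\ell_0\ge0$.

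### Step 4: $\ell_0>0$ gives Blow-up

The ratio $\rho/\lambda^\theta$ has a positive limit, so $\lambda\sim c_1s^{-1/\theta}$ with $c_1>0$. Since $\theta<3$, the time $T=\int_0^\infty\lambda^3ds$ is finite, and $T-t\sim c_2s^{1-3/\theta}$ with $c_2>0$. Thus $\lambda\sim c_3(T-t)^\beta$ with $c_3>0$.

By (6.5), $\|\nabla w\|\to0$. So $\lambda\|\nabla u\|\to\|\nabla Q\|$, which is the stated rate.

### Step 5: $\ell_0=0$ gives Soliton

Now (6.7) gives $|b|+|\nu|\lesssim\sigma$. By (6.6), $\lambda$ stays close to $1$ and converges to some $\lambda_\infty=1+O(\alpha^{1/3})$. Hence $t\sim\lambda_\infty^3s$. Since $x_s=\lambda((1,0)+p)$ and $p$ is integrable, $x_1\sim t/\lambda_\infty^2$ and $x_2$ converges.

We know that $\int w^2\omega\to0$, and (6.5) shows that $u$ is bounded in $H^1$. It remains to show that $\nabla w\to0$ in $L^2_{\rm loc}$. Let $\psi(x_1)=(1+e^{-x_1})^{-1}$, and put
$$\mathcal E(t)=\int\big(|\nabla u|^2-\tfrac12u^4\big)\psi(x_1-x_1(t))\,dx,\qquad e(t)=\lambda^{-2}\int|\nabla w|^2\psi(\lambda y_1)\,dy.$$
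Since $\psi(\lambda y_1)\lesssim\omega$, the function $e\lesssim D+b^2$ is integrable in time. Expanding $Q+w$ gives $\mathcal E=\text{const}+e+o(1)$ as $t\to\infty$.

For smooth solutions,
$$\mathcal E'=-\int\big((\Delta u+u^3)^2+2|\nabla\partial_1u|^2\big)\psi'+\int(\partial_1u)^2(\psi'''+6u^2\psi')-x_1'(t)\int\big(|\nabla u|^2-\tfrac12u^4\big)\psi'.$$
With $f=\sqrt{\psi'}\,\partial_1u$, we have $\int u^2f^2\lesssim\|u\|_{L^4}^2\|f\|\|f\|_{H^1}$. The negative term absorbs this up to a constant. So $\mathcal E'\le C(1+|x_1'|)$, where $C$ depends only on the $H^1$ bound. By (F1), the integrated inequality holds for $u$. Since $p$ is integrable,
$$e(t)\le e(t')+C(t-t')+o(1)\qquad\text{for }t\ge t'\to\infty.$$
Average over $t'\in[t-\eta,t]$. This gives $\limsup e\le C\eta$ for every $\eta>0$, so $w\to0$ in $H^1_{\rm loc}$. As $\lambda\to\lambda_\infty$, Theorem 1 follows. $\blacksquare$

## 7. Proof of Theorem 2

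*Exit does not occur.* Conservation of mass gives
$$2(w,Q)+\|w\|^2=\|u_0\|^2-\|Q\|^2=O(\alpha).$$
Add this to (6.4) and use $E(u_0)\le0$. On $[0,t^*)$ we obtain $(Lw,w)\lesssim\alpha+\alpha^*\|w\|_{H^1}^2$. The orthogonality conditions on $w$ give
$$\|w-\Pi w\|_{H^1}\lesssim|(w,Q)|\lesssim\alpha+\|w\|^2.$$
So (F3) yields $\|w\|_{H^1}^2\lesssim\alpha$. For small $\alpha$ we get $\|w\|\le\alpha^*/2$, and by continuity $u$ never leaves the tube.

*Soliton does not occur.* Suppose it does. By (6.5) and Step 5,
$$\|\nabla w\|^2\lesssim|b|+W_0\lesssim\sigma,\qquad\|\nabla w\|\to0.$$
The function $z=u-\lambda^{-1}Q((\cdot-x(t))/\lambda)$ solves $z_t+\partial_1\Delta z=f_1+\partial_1f_2$, where
$$f_1=\lambda^{-4}(\nu\Lambda Q+p\cdot\nabla Q),\qquad f_2=-\lambda^{-3}(3Q^2w+3Qw^2+w^3),$$
both evaluated at $y=(x-x(t))/\lambda$. Since $\|w^3\|\lesssim\|w\|\|\nabla w\|^2$, we have $\|f_1\|+\|f_2\|\lesssim\sigma$.

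For $0<\eta\le1$, let $z_\eta$ be the part of $z$ with frequencies $|\xi|\le\eta$. The free flow is unitary and commutes with this projection. So for $t\ge t_0$,
$$\|z(t)\|\le\|z_\eta(t)\|+\eta^{-1}\|\nabla z(t)\|\le\|z_\eta(t_0)\|+C\int_{s(t_0)}^\infty\sigma\,ds+\eta^{-1}\|\nabla z(t)\|.$$
Let $t\to\infty$, then $\eta\to0$, then $t_0\to\infty$. We obtain $\|z(t)\|\to0$. Hence $\|u_0\|=\|Q\|$, contrary to the hypothesis. By Theorem 1, Blow-up occurs. $\blacksquare$
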